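\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{dfn}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\hdim}{\dim_{\mathcal H}}

\title[Mass transference below full measure]
{Mass transference from rectangles to rectangles below full measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

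\begin{document}

\begin{abstract}
The mass transference principle of Wang \& Wu starts from a limsup set of rectangles of full measure, and bounds the size of the limsup set obtained by shrinking the rectangles. We extend it to the whole range of dimensions. If the big limsup set has full $\sigma$-dimensional Hausdorff content, then the shrunk one has full $s$-dimensional Hausdorff content and measure, for an explicit and best possible $s$. The case where $\sigma$ is the dimension of the space contains the theorem of Wang \& Wu.

More generally, for rectangles with ordered sidelengths we give a necessary and sufficient condition for transference from a regular dimension function $g$ to a dimension function $f$. Without the ordering a power of the logarithm is lost, and we determine that power.

For systems invariant under a dense group of translations, only the Hausdorff dimension of the big set has to be known. The resulting inequalities characterize the possible dimensions as a function of the ordered exponents.
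\end{abstract}

\maketitle
\tableofcontents

\section{Full measure vs full content}

A limsup set in Diophantine approximation usually belongs to a family, obtained by fixing the centres and varying the rate at which the radii decay. A transference principle uses the size of one member of the family to bound the size of another.

\subsection{Transference from full measure}

The oldest such family is the following.

\begin{theorem}[Jarn\'ik \cite{Ja}, Besicovitch \cite{Be}]
For $a\ge 2$, the set
$$E(a)=\big\{x\in[0,1]: |x-p/q|<q^{-a}\ \text{for infinitely many}\ (p,q)\in\Z\times\N\big\}$$
has Hausdorff dimension $2/a$.
\end{theorem}

By Dirichlet's theorem, $E(2)=[0,1]$. Beresnevich \& Velani \cite{BV} found that this fact alone forces the lower bound for every $a>2$. Wang \& Wu \cite{WW} proved the corresponding principle for rectangles, for which the natural input is Minkowski's theorem.

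In both principles the big limsup set must have full measure. They do not say whether the size of $E(3)$ forces that of $E(4)$, and they do not apply to a family all of whose members are null.

\subsection{Transference from full content}

It is not enough to assume that the big set has full Hausdorff measure in every ball (Proposition \ref{p:example}). We use Hausdorff content instead. Let $X$ be a compact metric space with a $\delta$-Ahlfors regular probability measure $m$.

\begin{dfn}[Full content]
Let $f$ be a dimension function. A set $E\subset X$ is called $f$-full if there is $c>0$ such that
$$\HH^f_\infty(B\cap E)\ge c\, m(B)\quad\text{for every ball}\ B.$$
When $f(r)=r^\sigma$, we say $\sigma$-full.
\end{dfn}

This is a form of the large intersection property of Falconer \cite{Fa}; see also Durand \cite{Du} and He \cite{He1}. The following facts are proved in Section \ref{s:content}.
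\begin{itemize}
\item A Borel set is $\delta$-full if and only if it has full measure.
\item An $f$-full Borel set $E$ satisfies $\HH^f(B\cap E)=\HH^f(B)$ for every ball $B$.
\item A subset of a torus which is invariant under a dense group of translations is $f$-full if and only if its $\HH^f$-measure is positive.
\end{itemize}
In the principle proved here, the hypothesis and the conclusion are both statements of full content.

\subsection{Current situation}

The results closest to ours can be sorted by their hypothesis.

\subsubsection{Full ambient measure, or ubiquity}
\begin{itemize}
\item Beresnevich \& Velani \cite{BV}: balls to balls.
\item Allen \& Beresnevich \cite{ABe}, Allen \& Baker \cite{ABa}: isotropic neighbourhoods of resonant sets.
\item Wang, Wu \& Xu \cite{WWX}, Koivusalo \& Rams \cite{KR}, Zhong \cite{Zh}: balls to rectangles and to open sets.
\item Wang \& Wu \cite{WW}: rectangles to rectangles.
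\item Eriksson-Bique \cite{EB}, He \cite{He1}: proofs through Hausdorff content, with the large intersection property as a conclusion in \cite{He1}.
\item Li, Liao, Velani, Wang \& Zorin \cite{LLVWZ}: rectangles with unbounded exponents.
\end{itemize}

\subsubsection{Full measure for a singular measure with self-similar structure}
\begin{itemize}
\item Barral \& Seuret \cite{BS}: balls to balls.
\item Daviaud \cite{Da}, He \cite{He3}: balls to rectangles and to open sets.
\end{itemize}

The second group does allow the big limsup set to be null. However, a suitable measure has to be given in advance, and the big sets are balls. We need neither assumption.

\subsection{Notation}
\begin{itemize}
\item Balls are open, $r_B$ is the radius of $B$, and $cB(x,r)=B(x,cr)$.
\item Dimension function: a non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$ such that $\hat f(r):=f(r)/r^{\delta}$ is non-increasing. Thus $f$ is continuous and $f(cr)\le c^\delta f(r)$ for $c\ge1$. A function given only on $(0,1]$ is extended by a constant.
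\item $\HH^f_\infty(E)$: the infimum of $\sum_j f(r_{B_j})$ over countable covers of $E$ by balls. We call this sum the $f$-cost of the cover.
\item $\HH^f$, $\HH^s$, $\hdim$: Hausdorff measures and dimension, with $\hdim\emptyset=0$.
\item $\Delta(\R,\epsilon)$: the open $\epsilon$-neighbourhood of $\R$.
\item $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$, $a_+=a\vee0$. These operations, and $\le$, apply to vectors coordinatewise.
\item $\ll$, $\asymp$: inequalities up to constant factors.
\item $\T=\mathbb R/\Z$. Tori carry the maximum metric and Lebesgue measure.
\end{itemize}

\section{Mass transference principle: earlier results}

For comparison we state three results in their simplest setting. Let $x_n\in[0,1]^d$ and $\rho_n\to0$.

\subsection{From balls to balls}

\begin{theorem}[Beresnevich \& Velani \cite{BV}]
If $\limsup B(x_n,f(\rho_n)^{1/d})$ has full Lebesgue measure, then $\limsup B(x_n,\rho_n)$ has full $\HH^f$-measure in every ball.
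\end{theorem}

\subsection{From balls to rectangles}

\begin{theorem}[Daviaud \cite{Da}]\label{t:Da}
Let $\mu$ be a fully supported quasi-Bernoulli measure of dimension $\sigma$ with $\mu(\limsup B(x_n,\rho_n))=1$, and let $b_1,\dots,b_d\ge1$. Then
$$\hdim\limsup_{n\to\infty}\prod_{i=1}^dB(x_{n,i},\rho_n^{b_i})\ge\min_{A\in\{b_1,\dots,b_d\}}\frac1A\Big(\sigma+\sum_{i=1}^d(A-b_i)_+\Big).$$
\end{theorem}

The case of Lebesgue measure is in \cite{WWX}, and the case $b_1=\dots=b_d$ goes back to \cite{BS}.

\subsection{From rectangles to rectangles}

\begin{theorem}[Wang \& Wu \cite{WW}]
Let $0<a_i\le b_i$. If $\limsup\prod_iB(x_{n,i},\rho_n^{a_i})$ has full Lebesgue measure, then
$$\hdim\limsup_{n\to\infty}\prod_{i=1}^dB(x_{n,i},\rho_n^{b_i})\ge\min_{A\in\{b_1,\dots,b_d\}}\frac1A\sum_{i=1}^d\big(A\wedge a_i+(A-b_i)_+\big).$$
Under local ubiquity for rectangles, the Hausdorff measure at this exponent is full in every ball.
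\end{theorem}

Wang \& Wu prove this for resonant sets in products of Ahlfors regular spaces, and we keep that generality.

\section{Mass transference principle below full measure}

\subsection{Framework}

For $1\le i\le d$, let $X_i$ be a compact metric space with a probability measure $m_i$ such that $m_i(B(x,r))\asymp r^{\delta_i}$ for $0<r\le1$, where $\delta_i>0$. Give $X=\prod_iX_i$ the maximum metric and the measure $m=\prod_im_i$.

The resonant sets are non-empty products $\R_n=\prod_i\R_{n,i}$, $n\in\N$. We assume the scaling property of \cite{ABa,WW}: there are $\kappa_i\in[0,1)$ such that, with $\gamma_i=(1-\kappa_i)\delta_i$,
\begin{equation}\label{e:scaling}
m_i\big(B(z,r)\cap\Delta(\R_{n,i},\epsilon)\big)\asymp r^{\delta_i}(\epsilon/r)^{\gamma_i}
\end{equation}
uniformly in $n$, $z\in\R_{n,i}$ and $0<\epsilon\le r\le1$. Put
$$\delta=\sum_{i=1}^d\delta_i,\qquad \gamma=\sum_{i=1}^d\gamma_i,\qquad\delta_0=\delta-\gamma .$$
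So $\delta_0$ plays the role of the dimension of the resonant sets. For points, $\gamma_i=\delta_i$ and $\delta_0=0$.

For $\bu\in(0,1]^d$ write $\Delta(\R_n,\bu)=\prod_i\Delta(\R_{n,i},u_i)$. Given sidelengths
\begin{equation}\label{e:sides}
\bu_n,\bv_n\in(0,1]^d,\qquad \bv_n\le\bu_n,\qquad\bu_n\to0,
\end{equation}
the big and the shrunk limsup sets are
$$W(\bu)=\limsup_{n\to\infty}\Delta(\R_n,\bu_n),\qquad W(\bv)=\limsup_{n\to\infty}\Delta(\R_n,\bv_n).$$
Given $\rho_n\in(0,1)$ with $\rho_n\to0$, we write $W_{\ba}$ for the limsup set with sidelengths $\rho_n^{\ba}=(\rho_n^{a_1},\dots,\rho_n^{a_d})$.

\subsection{Transference principle under full content}

Number the directions so that $0<a_1\le\dots\le a_d$, and let $\bb\ge\ba$. For $\delta_0\le\sigma\le\delta$, split $\sigma-\delta_0$ into the parts
\begin{equation}\label{e:parts}
\sigma_i=\gamma_i\wedge\big(\sigma-\delta_0-\gamma_1-\dots-\gamma_{i-1}\big)_+,\qquad1\le i\le d.
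\end{equation}
Define the dimensional number by
\begin{equation}\label{e:number}
\begin{gathered}
\Sigma(A)=\sum_{i=1}^d\big(\sigma_i(A\wedge a_i)+\gamma_i(A-b_i)_+\big),\\
s(\sigma;\ba,\bb)=\delta_0+\min_{A\in\{b_1,\dots,b_d\}}\frac{\Sigma(A)}A .
\end{gathered}
\end{equation}

\begin{theorem}[Hausdorff measure and dimension]\label{t:power}
Let $\delta_0<\sigma\le\delta$ and $s=s(\sigma;\ba,\bb)$. If $W_{\ba}$ is $\sigma$-full, then $W_{\bb}$ is $s$-full. In particular $\hdim W_{\bb}\ge s$, and
$$\HH^s(B\cap W_{\bb})=\HH^s(B)\quad\text{for every ball}\ B.$$
\end{theorem}

\begin{remark}
For $\sigma=\delta$ we have $\sigma_i=\gamma_i$. If also all $\kappa_i$ are equal, then \eqref{e:number} is the number $s(\mathbf t)$ of \cite{WW}, with $\mathbf t=\bb-\ba$. Local ubiquity implies that $W_{\ba}$ has full measure. So the case $\sigma=\delta$ contains \cite[Theorems 3.1, 3.2 and 3.4]{WW}.

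The spaces in \cite{WW} are only bounded and locally compact. Such an $X$ is an open subset of full measure in its completion, which is compact, so by Lemma \ref{l:intersection} this makes no difference.
\end{remark}

\begin{remark}
For points in $[0,1]^d$ and $\ba=(1,\dots,1)$, \eqref{e:number} is the number in Theorem \ref{t:Da}. For rectangles, $s$ need be neither convex nor concave in $\sigma$. For points in the plane with $\ba=(1,2)$ and $\bb=(2,4)$, it equals $\sigma/2$ on $[0,1]$, $\sigma-1/2$ on $[1,3/2]$, and $(2\sigma+1)/4$ on $[3/2,2]$.
\end{remark}

We turn to general sidelengths and dimension functions. For $0<r\le1$ put
$$V(\bu,r)=\prod_{i=1}^d(u_i\vee r)^{\gamma_i},\qquad\Lambda_f(\bu,r)=\hat f(r)\,V(\bu,r).$$
Up to constants, $\Lambda_f(\bu,r)$ is the $f$-cost of covering $\Delta(\R_n,\bu)$ by balls of radius $r$.

\begin{dfn}[Regular dimension function]\label{d:regular}
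A dimension function $g$ is called regular if $g(r)/r^{\delta_0}\to0$ as $r\to0$ and, for every $I\subset\{1,\dots,d\}$, the function
$$g_I(r)=\hat g(r)\prod_{i\in I}r^{\gamma_i}$$
is monotonic on $(0,1]$. The set $I$ is called good if $g_I$ is non-decreasing and not constant.
\end{dfn}

Conditions of this kind are usual; see \cite{ABa,He2}. The function $r^\sigma$ is regular for $\delta_0<\sigma\le\delta$. So is $r^\sigma\log^\beta(C/r)$ for $\delta_0<\sigma<\delta$, $\beta\in\mathbb R$ and large $C$.

Call the sidelengths $\{\bu_n\}$ \emph{ordered} if $\bu_n\le\bu_{n'}$ or $\bu_{n'}\le\bu_n$ for all $n,n'$. This holds for $\rho_n^{\ba}$, and whenever all sides are non-increasing functions of one parameter.

\begin{theorem}[General dimension functions]\label{t:general}
Let $f$ be a dimension function and $g$ a regular dimension function. Assume \eqref{e:sides}, and suppose that for some $c>0$
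\begin{equation}\label{e:C}
\Lambda_f(\bv_n,r)\ge c\min_{r\le r'\le1}\Lambda_g(\bu_n,r')\qquad\text{for all}\ n\in\N,\ 0<r\le1.
\end{equation}
If $\{\bu_n\}$ is ordered and $W(\bu)$ is $g$-full, then $W(\bv)$ is $f$-full. In particular, $\HH^f(B\cap W(\bv))=\HH^f(B)$ for every ball $B$.
\end{theorem}

For balls of radii $v_n\le u_n$, condition \eqref{e:C} says that $f\gg g$ on $(0,1]$ and $f(v_n)\gg g(u_n)$.

\subsection{Optimality}

By the \emph{flat model} we mean the case where $\delta_i$ and $\gamma_i$ are integers, $X_i=\T^{\gamma_i}\times\T^{\delta_i-\gamma_i}$, and each $\R_{n,i}$ has the form $\{y\}\times\T^{\delta_i-\gamma_i}$. It includes points in $\T^d$.

\begin{theorem}[Converse]\label{t:converse}
In the flat model, let $f,g$ be as in Theorem \ref{t:general}. Let $(\bu_k,\bv_k)_{k\ge1}$ satisfy \eqref{e:sides}, and suppose that \eqref{e:C} fails for every $c>0$. Then one can attach finitely many resonant sets (possibly none) to each pair in such a way that $W(\bu)$ is $g$-full and $\HH^f(W(\bv))=0$.
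\end{theorem}

\begin{corollary}\label{c:sharp}
In the flat model, let $\sigma$ and $s$ be as in Theorem \ref{t:power}. For every dimension function $f(r)=o(r^s)$ there is a system such that $W_{\ba}$ is $\sigma$-full and $\HH^f(W_{\bb})=0$. There is also a system such that $W_{\ba}$ is $\sigma$-full and $\hdim W_{\bb}=s$.
\end{corollary}

Content cannot be replaced by measure in the hypothesis.

\begin{proposition}\label{p:example}
There is a system of points in $\T$ such that $W_1$ has positive Lebesgue measure in every interval, while $\hdim W_b=0$ for all $b>1$.
\end{proposition}

\subsection{Transference principle for unordered rectangles}

Let $\ell$ be the largest value of $d-\sharp I$ over the good sets $I$. For points in $\T^d$ and $g(r)=r^\sigma$, we have $\ell=\lceil\sigma\rceil-1$.

\begin{theorem}[Unordered sidelengths]\label{t:unordered}\
\begin{itemize}
\item[(i)] Assume the hypotheses of Theorem \ref{t:general}, except that $\{\bu_n\}$ need not be ordered. Then $W(\bv)$ is $f_1$-full for every dimension function $f_1$ with $f_1(r)\gg f(r)\log^\ell(e/r)$ on $(0,1]$.
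\item[(ii)] Consider points in $\T^d$, with $g(r)=r^\sigma$, $f(r)=r^s$, $1<\sigma<d$ and $0<s<\sigma$. For every dimension function $f_1(r)=o(r^s\log^{\ell}(1/r))$ there is a system satisfying \eqref{e:sides} and \eqref{e:C} such that $W(\bu)$ is $\sigma$-full and $\HH^{f_1}(W(\bv))=0$.
\end{itemize}
\end{theorem}

The main new tool is Lemma \ref{l:frostman}. It shows that a union of ordered dyadic rectangles carries a Frostman measure of the right mass which is \emph{uniform on each rectangle}. Such a measure can be moved onto the shrunk rectangles with no loss, however many sizes are present.

\section{Geometry of the dimensional number}

We first explain \eqref{e:number} for points in $\T^d$. Take a product of regular Cantor sets of dimensions $\sigma_1,\dots,\sigma_d$, with sum $\sigma$. Cover it economically by rectangles with sides $\rho^{\ba}$, and shrink them to sides $\rho^{\bb}$. In the $i$th direction, the number of intervals of length $\rho^A$ needed to cover the shrunk rectangles is about
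\begin{itemize}
\item $\rho^{-\sigma_iA}$, if $A\le a_i$;
\item $\rho^{-\sigma_ia_i}$, if $a_i\le A\le b_i$;
\item $\rho^{-\sigma_ia_i-(A-b_i)}$, if $A\ge b_i$.
\end{itemize}
So about $\rho^{-\Sigma(A)}$ balls are needed. For fixed $\sigma$, this is smallest when the directions of the long sides are filled first, which is the rule \eqref{e:parts}. Theorem \ref{t:power} says that no other configuration loses more.

The next lemma connects this count with \eqref{e:C}, in the general framework.

\begin{lemma}\label{l:number}
Let $\delta_0<\sigma\le\delta$, $s=s(\sigma;\ba,\bb)$ and $g(r)=r^\sigma$.
\begin{itemize}
\item[(i)] We have $0<s\le\sigma$, and $\delta_0A+\Sigma(A)\ge sA$ for all $A\ge0$.
\item[(ii)] If $0<\rho<1$, $A\ge0$ and $r=\rho^A$, then
$$\frac{\Lambda_f(\rho^{\bb},r)}{\min_{r\le r'\le1}\Lambda_g(\rho^{\ba},r')}=\frac{f(r)}{\rho^{\delta_0A+\Sigma(A)}}.$$
\end{itemize}
\end{lemma}

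\begin{proof}
(i) Since $\sigma_1>0$ we have $s>0$, and the choice $A=\min_ib_i$ gives $s\le\sigma$. The function $\Sigma(A)-(s-\delta_0)A$ is non-negative at the points $0,b_1,\dots,b_d$, and concave between consecutive ones. Beyond $\max_ib_i$ its slope is $\delta-s\ge0$.

(ii) By definition, $\Lambda_f(\rho^{\bb},r)=f(r)\rho^{-\delta_0A-\sum_i\gamma_i(A-b_i)_+}$. Similarly $\Lambda_g(\rho^{\ba},\rho^{A'})=\rho^{e(A')}$, where
$$e(A')=\sum_i\sigma_i(A'\wedge a_i)-\sum_i(\gamma_i-\sigma_i)(A'-a_i)_+ .$$
For $0\le A'\le A$ we have $e(A')\le\sum_i\sigma_i(A\wedge a_i)$. Let $j$ be the last index with $\sigma_j>0$. As $\sigma_i=\gamma_i$ for $i<j$, equality holds at $A'=A\wedge a_j$.
\end{proof}

\section{Full content and dyadic rectangles}\label{s:content}

\subsection{Sets with full content}

Lemmas \ref{l:improve} and \ref{l:intersection} are essentially due to He \cite{He1}, building on Falconer \cite{Fa}. We give proofs, the second in the spirit of Eriksson-Bique \cite{EB}. They use the $5r$-covering lemma and the Lebesgue differentiation theorem for doubling measures \cite[Theorems 1.2 and 1.8]{Hei}.

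We also use the mass distribution principle: if $\nu(B)\ll f(r_B)$ for all balls, then $\HH^f_\infty(E)\gg\nu(E)$ for all Borel sets $E$. With $\nu=m$, it shows that a set of full measure is $f$-full for every $f$.

Finally, for any ball $D$ the triangle inequality gives
\begin{equation}\label{e:triangle}
x\notin3D,\quad D\cap B(x,r)\ne\emptyset\quad\Longrightarrow\quad D\subset B(x,2r).
\end{equation}

\begin{lemma}[Self-improvement]\label{l:improve}
There is $c_0>0$, depending only on $(X,m)$, such that every $f$-full set $E$ satisfies
$$\HH^f_\infty(B\cap E)\ge c_0f(r_B)\quad\text{whenever}\ r_B\le1.$$
If $E$ is also Borel, then $\HH^f(B\cap E)=\HH^f(B)$ for every ball $B$.
\end{lemma}

\begin{proof}
Suppose that balls $D_j$ of radii $r_j$ cover $B\cap E$ and $\sum_jf(r_j)<c_0f(r_B)$, where $c_0\le1$. Then $r_j<r_B$, and $\sum_jr_j^\delta<c_0r_B^\delta$ because $\hat f$ is non-increasing. So $B\setminus\bigcup_j3D_j$ has positive measure if $c_0$ is small. Choose in this set a Lebesgue point $x$ of the integrable function $\Phi=\sum_jf(r_j)\one_{D_j}/m(D_j)$. Since $\Phi(x)=0$, \eqref{e:triangle} gives
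$$\HH^f_\infty(B(x,r)\cap E)\le\int_{B(x,2r)}\Phi\,dm=o(r^\delta)\qquad(r\to0).$$
This contradicts the fullness of $E$.

Now let $E$ be Borel. For small $r$, a fixed ball $B$ contains $\gg r^{-\delta}$ disjoint balls of radius $r$. Hence $\HH^f(B\cap E)\gg\hat f(r)$, and $\HH^f(B\cap E)=\infty$ if $\hat f$ is unbounded. If $\hat f$ is bounded, then $\HH^f\asymp m$, so $m(B\cap E)\gg m(B)$ for all balls. Then $m(X\setminus E)=0$ by the differentiation theorem.
\end{proof}

\begin{lemma}[Intersection lemma]\label{l:intersection}
If $\Omega_1,\Omega_2,\dots$ are open and $f$-full, then $\bigcap_N\Omega_N$ is $f$-full.
\end{lemma}

\begin{proof}
Put $\epsilon=3^{-\delta}c_0$. Let $r_{B_0}\le1$, and let $D_j$ be balls of radii $r_j$ with $\sum_jf(r_j)<\epsilon f(r_{B_0})$. It suffices to show that they do not cover $B_0\cap\bigcap_N\Omega_N$. Call a ball $B$ \emph{light} if
$$S(B):=\sum_{j:\,D_j\cap B\ne\emptyset}f(r_j)<\epsilon f(r_B).$$
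Thus $B_0$ is light.

Let $B$ be light with $r_B\le1$, and let $\Omega$ be open and $f$-full. We claim that some light ball of radius at most $r_B/2$ has its closure in $B\cap\Omega$.

Suppose not. For the proof of the claim, discard the $D_j$ which miss $B$, and put $Z=(B\cap\Omega)\setminus\bigcup_j3D_j$. Fix $L\in\N$. Each $x\in Z$ is the centre of a ball of radius at most $r_B/2$ which has its closure in $B\cap\Omega$ and misses every $D_j$ with $j\le L$. None of these balls is light. Select among them balls $G_1,G_2,\dots$ such that the $2G_i$ are disjoint and the $10G_i$ cover $Z$. By \eqref{e:triangle}, each $D_j$ meets at most one $G_i$. Hence
$$\HH^f_\infty(Z)\le10^\delta\epsilon^{-1}\sum_iS(G_i)\le10^\delta\epsilon^{-1}\sum_{j>L}f(r_j).$$
Letting $L\to\infty$ gives $\HH^f_\infty(Z)=0$. Therefore $\HH^f_\infty(B\cap\Omega)\le3^\delta S(B)<c_0f(r_B)$, contrary to Lemma \ref{l:improve}.

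The claim gives light balls $B_N$ with $\overline{B_N}\subset B_{N-1}\cap\Omega_N$ and radii tending to $0$. They have a common point. It lies in no $D_j$, since $S(B_N)\to0$.
\end{proof}

\begin{lemma}[Translation lemma]\label{l:translation}
Let $X$ be a torus and $\Gamma\subset X$ a dense set. If $\HH^f(E)>0$, then $E+\Gamma$ is $f$-full.
\end{lemma}

\begin{proof}
We have $\HH^f_\infty(E)>0$. Let $B$ have radius $r\le1$, and cover $X$ by $\ll r^{-\delta}$ balls of radius $r/2$. One of them, $D$, satisfies $\HH^f_\infty(D\cap E)\gg r^\delta\HH^f_\infty(E)$. Some $\xi\in\Gamma$ has $D+\xi\subset B$.
\end{proof}

\subsection{Dyadic rectangles}

Let $\lambda=1/100$. By Hyt\"onen \& Kairema \cite[Theorems 2.2 and 4.1]{HK}, each $X_i$ has finitely many dyadic systems with the following properties.
\begin{itemize}
\item A system is a sequence of Borel partitions of $X_i$, indexed by the generation $k\in\Z$, each refining the previous one.
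\item A cell of generation $k$ contains a ball of radius $\asymp\lambda^k$, and lies in a ball of radius $\asymp\lambda^k$.
\item Every ball of radius $r$ lies in a cell of diameter $\ll r$ of one of the systems.
\end{itemize}
For small $r$, Ahlfors regularity shows that the generation $k$ of the last cell satisfies $\lambda^k\le Cr$, with one constant $C$ for all $i$. Let $k(r)$ be the least integer satisfying this inequality. Then $k(r)$ is non-increasing and $\lambda^{k(r)}\asymp r$. Passing to an ancestor, \emph{every ball of small radius $r$ lies in a cell of generation exactly $k(r)$ of one of the systems.}

A \emph{grid} is a choice of one system in each $X_i$. A \emph{box} of a grid is a product $P$ of cells, labelled with its vector of generations $\bk(P)\in\Z_{\ge0}^d$. It is a \emph{cube of generation $k$} if all entries equal $k$. Two boxes of one grid with comparable generation vectors are nested or disjoint.

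Let $k_P$ be the largest entry of $\bk(P)$, so that $P$ is a union of cubes of generation $k_P$. Let $P^{(k)}\supset P$ be the box with generation vector $\bk(P)\wedge k$. It is the union of the cubes of generation $k$ which meet $P$. If $\E_k$ denotes averaging over the cubes of generation $k$, then the product structure gives
\begin{equation}\label{e:average}
\E_k\one_P=\frac{m(P)}{m(P^{(k)})}\one_{P^{(k)}}.
\end{equation}

\subsection{A Frostman lemma for rectangles}

The classical proof of Frostman's lemma \cite[Theorem 8.8]{Ma} lowers the mass of each overloaded cube separately. We have to lower it along whole boxes. The next lemma does this without removing more mass than necessary.

\begin{lemma}[Truncation lemma]\label{l:truncation}
Let $H_1,\dots,H_L$ be non-empty sets, any two of which are nested or disjoint. Let $e_j\ge0$ and $\theta>0$. Then there are $0\le e_j'\le e_j$ such that
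$$\sum_je_j'\one_{H_j}=\theta\wedge\sum_je_j\one_{H_j}.$$
\end{lemma}

\begin{proof}
Order the sets so that, for $i<j$, either $H_i\supset H_j$ or $H_i\cap H_j=\emptyset$. Put $S_j=\sum_{i\le j}e_i\one_{H_i}$. Then $S_{j-1}$ is constant on $H_j$. So $\theta\wedge S_j-\theta\wedge S_{j-1}=e_j'\one_{H_j}$ with $0\le e'_j\le e_j$. Sum over $j$.
\end{proof}

For a dimension function $g$ put $\theta_k=\hat g(\lambda^k)$. This sequence is non-decreasing, and $\theta_km(Q)\asymp g(\lambda^k)$ for cubes $Q$ of generation $k$.

\begin{lemma}[Frostman lemma for rectangles]\label{l:frostman}
Let $\PP$ be a family of boxes of one grid, with pairwise comparable generation vectors. Then there are finitely many disjoint boxes $P\in\PP$ and numbers $c_P\ge0$ such that $\phi=\sum_Pc_P\one_P$ satisfies
\begin{equation}\label{e:frostman}
\E_k\phi\le\theta_k\quad\text{for all}\ k\ge0,\qquad\int\phi\,dm\gg\HH^g_\infty\Big(\bigcup_{P\in\PP}P\Big).
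\end{equation}
The implied constant does not depend on $\PP$.
\end{lemma}

\begin{proof}
\emph{Step 1. Construction.} Take a finite subfamily of $\PP$, with union $U$. After discarding redundant boxes we may assume that its members are disjoint. Choose $K\ge\max_Pk_P$, and define
\begin{equation}\label{e:recursion}
h_k=\theta_k\one_U\quad(k\ge K),\qquad h_k=\theta_k\wedge\E_kh_{k+1}\quad(0\le k<K).
\end{equation}
The second formula also holds for $k\ge K$, because $\theta_k\le\theta_{k+1}$. So $h_k$ does not depend on $K$, and it increases with $U$.

We construct $\phi_K\ge\phi_{K-1}\ge\dots\ge\phi_0$, each a non-negative combination of the $\one_P$, such that $\E_k\phi_k=h_k$. Start with $\phi_K=h_K$. If $\phi_{k+1}=\sum_Pc_P\one_P$, then by \eqref{e:average}
$$\E_kh_{k+1}=\E_k\phi_{k+1}=\sum_Pc_P\frac{m(P)}{m(P^{(k)})}\one_{P^{(k)}}.$$
The vectors $\bk(P)\wedge k$ are pairwise comparable, so the sets $P^{(k)}$ are nested or disjoint. By Lemma \ref{l:truncation} we can lower the $c_P$ so that the right side becomes $\theta_k\wedge\E_kh_{k+1}=h_k$. This defines $\phi_k$.

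Put $\phi=\phi_0$. For $k\le K$ we have $\E_k\phi\le h_k\le\theta_k$, and for $k>K$ we have $\phi\le\theta_K\le\theta_k$. Moreover $\int\phi\,dm=\int h_0\,dm$.

\emph{Step 2. Total mass.} Call a cube $Q$ of generation $k$ \emph{saturated} if $h_k=\theta_k$ on $Q$. If $Q$ is not saturated, then $\int_Qh_k\,dm=\int_Qh_{k+1}\,dm$, and this integral is $0$ when $k\ge K$. Descending from generation $0$, we get
\begin{equation}\label{e:mass}
\int h_0\,dm=\sum_Q\theta_{k_Q}m(Q),
\end{equation}
where the sum is over the saturated cubes with no saturated ancestor.

The family $\PP$ is countable. Apply Step 1 to its first $n$ members, and call the resulting functions $h_k^{(n)}$. A cube which is saturated for one $n$ is saturated for all larger $n$. Let $\mathcal Q$ consist of the cubes which are saturated for some $n$ and have no ancestor saturated for any $n$. These cubes cover $\bigcup_{P\in\PP}P$, and any finitely many of them occur together in \eqref{e:mass} when $n$ is large. Hence
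$$\HH^g_\infty\Big(\bigcup_{P\in\PP}P\Big)\ll\sum_{Q\in\mathcal Q}\theta_{k_Q}m(Q)\le\sup_n\int h_0^{(n)}\,dm\le\theta_0 .$$
Choose $n$ for which the integral is at least half the supremum.
\end{proof}

\section{Proof: transference under full content}\label{s:proof}

We prove Theorem \ref{t:general}. The sets
$$\Omega_N=\bigcup_{n\ge N}\Delta(\R_n,\bv_n)$$
are open and decrease to $W(\bv)$. By Lemmas \ref{l:improve} and \ref{l:intersection}, it suffices to prove that
\begin{equation}\label{e:goal}
\HH^f_\infty(B\cap\Omega_N)\gg m(B)
\end{equation}
uniformly in $B$ and $N$. Fix $B$. Since $\Omega_N$ decreases, we may take $N$ as large as we like. No implied constant below depends on $B$ or $N$. The ordering of $\{\bu_n\}$ is used only in Subsection \ref{s:mass}.

\subsection{Enlarging the short sides}

Recall Definition \ref{d:regular}. The set $\{1,\dots,d\}$ is good, the empty set is not, and a set containing a good set is good. For $\bu\in(0,1]^d$ define
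$$w(\bu)=\min_{I\ \mathrm{good}}\ \max_{i\in I}u_i,\qquad\bu^*=\bu\vee w(\bu).$$
The map $\bu\mapsto\bu^*$ preserves order and does not change the largest entry. The smallest entry of $\bu^*$ is $w(\bu)$, and it is attained on a good set of indices.

The set $I(r)=\{i:u_i\le r\}$ is good exactly when $r\ge w(\bu)$. On an interval where $I(r)$ is constant, $\Lambda_g(\bu,r)$ is a constant multiple of $g_{I(r)}(r)$. Hence the continuous function $\Lambda_g(\bu,\cdot)$ is non-increasing on $(0,w(\bu)]$ and non-decreasing on $[w(\bu),1]$. Therefore
$$\min_{r\le r'\le1}\Lambda_g(\bu,r')=\Lambda_g\big(\bu,r\vee w(\bu)\big)=\hat g\big(r\vee w(\bu)\big)\,V(\bu^*,r).$$
With $w_n=w(\bu_n)$, condition \eqref{e:C} becomes
\begin{equation}\label{e:C2}
\frac{V(\bu_n^*,r)}{V(\bv_n,r)}\ll\frac{\hat f(r)}{\hat g(r\vee w_n)},\qquad0<r\le1.
\end{equation}

\subsection{Boxes and shrunk sets}\label{s:boxes}

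Consider the big rectangles
$$\widetilde R=\prod_{i=1}^dB(z_i,u^*_{n,i}),\qquad n\ge N,\quad z\in\R_n,\quad\widetilde R\cap\tfrac12B\ne\emptyset .$$
They cover $\frac12B\cap W(\bu)$. If $N$ is large, each of them lies in $B$, and also in a box of some grid with generation vector $(k(u^*_{n,i}))_{1\le i\le d}$. There are finitely many grids, and $W(\bu)$ is $g$-full. So for one grid, the family $\PP$ of boxes obtained in this way satisfies
\begin{equation}\label{e:big}
\HH^g_\infty\Big(\bigcup_{P\in\PP}P\Big)\gg m(B).
\end{equation}

For each $P\in\PP$ fix one pair $(n,z)$ which gives rise to it. Then $\lambda^{k_P}\asymp w_n$. Let $\nu_P$ be the normalized restriction of $m$ to the shrunk set
$$E_P=\widetilde R\cap\Delta(\R_n,\bv_n)\subset P\cap B\cap\Omega_N .$$

\begin{lemma}[Shrinking lemma]\label{l:shrinking}
For every $P\in\PP$ and every cube $Q$ of generation $k\ge0$,
$$\nu_P(Q)\ll\frac{f(\lambda^k)}{\theta_{k\wedge k_P}\,m(P^{(k)})}.$$
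\end{lemma}

\begin{proof}
If $0<t\le1$ and a Borel set $S\subset X_i$ has diameter $\ll t$, then
\begin{equation}\label{e:upper}
m_i\big(S\cap\Delta(\R_{n,i},\epsilon)\big)\ll t^{\delta_i}\big(1\wedge\epsilon/t\big)^{\gamma_i}.
\end{equation}
This is clear for $\epsilon>t/3$. Otherwise, cover $S$ by boundedly many balls of radius $t/3$. Each one which meets $\Delta(\R_{n,i},\epsilon)$ lies in a ball of radius $t$ centred on $\R_{n,i}$, and \eqref{e:scaling} applies.

Write $r=\lambda^k$, $u=u^*_{n,i}$ and $v=v_{n,i}$. Let $E_i$ and $Q_i$ be the $i$th factors of $E_P$ and $Q$. By \eqref{e:scaling}, $m_i(E_i)\asymp u^{\delta_i}(v/u)^{\gamma_i}$. Applying \eqref{e:upper} with $t=u\wedge r$, we get
$$\frac{m_i(E_i\cap Q_i)}{m_i(E_i)}\ll\Big(\frac{u\wedge r}u\Big)^{\delta_i}\Big(\frac uv\wedge\frac u{u\wedge r}\Big)^{\gamma_i}=\Big(\frac r{u\vee r}\Big)^{\delta_i}\Big(\frac{u\vee r}{v\vee r}\Big)^{\gamma_i}.$$
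Since $m(P^{(k)})\asymp\prod_i(u^*_{n,i}\vee r)^{\delta_i}$, multiplying over $i$ gives
$$\nu_P(Q)\ll\frac{r^\delta}{m(P^{(k)})}\cdot\frac{V(\bu^*_n,r)}{V(\bv_n,r)}.$$
Now use \eqref{e:C2} and $\hat g(r\vee w_n)\asymp\theta_{k\wedge k_P}$.
\end{proof}

\subsection{Mass distribution}\label{s:mass}

Since $\{\bu_n\}$ is ordered, so is $\{\bu_n^*\}$. Hence the generation vectors in $\PP$ are pairwise comparable. Let $\phi=\sum_Pc_P\one_P$ be given by Lemma \ref{l:frostman}, and move the mass of each box onto its shrunk set:
$$\nu=\sum_Pc_P\,m(P)\,\nu_P .$$
By \eqref{e:frostman} and \eqref{e:big}, $\nu(B\cap\Omega_N)=\int\phi\,dm\gg m(B)$.

Let $Q$ be a cube of generation $k$. By Lemma \ref{l:shrinking},
$$\nu(Q)\ll f(\lambda^k)\sum_{P\cap Q\ne\emptyset}\frac{c_P\,m(P)}{\theta_{k\wedge k_P}\,m(P^{(k)})},$$
where $P$ runs over the disjoint boxes occurring in $\phi$. There are two kinds of terms.
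\begin{itemize}
\item $k_P>k$. By \eqref{e:average}, these terms add up to at most the value of $\E_k\phi/\theta_k$ on $Q$, which is at most $1$.
\item $k_P\le k$. Then $P^{(k)}=P\supset Q$, so there is at most one such term. It equals $c_P/\theta_{k_P}$, which is at most $1$ because $\E_{k_P}\phi=c_P$ on $P$.
\end{itemize}
Thus $\nu(Q)\ll f(\lambda^k)$. A ball of radius $r$ meets boundedly many cubes of a generation $k\ge0$ with $\lambda^k\asymp r\wedge1$. So $\nu(B(x,r))\ll f(r)$ for all balls, and the mass distribution principle gives \eqref{e:goal}. This proves Theorem \ref{t:general}.\qed

\begin{proof}[Proof of Theorem \ref{t:power}]
Take $g(r)=r^\sigma$, $f(r)=r^s$, $\bu_n=\rho_n^{\ba}$ and $\bv_n=\rho_n^{\bb}$. By Lemma \ref{l:number}, $f$ is a dimension function and \eqref{e:C} holds with $c=1$. Apply Theorem \ref{t:general}.
\end{proof}

\section{Proof: optimality}

For upper bounds we use the Hausdorff--Cantelli lemma: if sets $E_k$ have covers whose $f$-costs have a finite sum, then $\HH^f(\limsup E_k)=0$.

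\subsection{Necessity of the covering condition}

\begin{proof}[Proof of Theorem \ref{t:converse}]
Write $X=Y\times Z$ with $Y=\prod_i\T^{\gamma_i}$, so that the resonant sets are the sets $\{y\}\times Z$. Normalize $g(1)=1$, so that $\hat g\ge1$ on $(0,1]$.

\emph{Step 1. The scales.} We have $\Lambda_f(\bv,r)\ge f(1)\prod_iv_i^{\gamma_i}$ and $\Lambda_g(\bu,1)=1$. So any finitely many pairs satisfy \eqref{e:C} for some $c$. After passing to a subsequence, there are therefore $r_k\in(0,1]$ with
$$\Lambda_f(\bv_k,r_k)\le2^{-k}h_k,\qquad\text{where}\quad h_k=\min_{r_k\le r\le1}\Lambda_g(\bu_k,r).$$
Since $h_k\le1$ and $\Lambda_f(\bv_k,r_k)\ge f(1)r_k^\gamma$, we have $r_k\to0$. For fixed $r$ and large $k$ it follows that $h_k\le g(r)/r^{\delta_0}$. Hence $h_k\to0$.

As $V(\bu_k,r_k)\le h_k\le V(\bu_k,1)$, there is $\tau_k\in[r_k,1]$ with $V(\bu_k,\tau_k)=h_k$. Then $\tau_k^\gamma\le h_k$, so $\tau_k\to0$.

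\emph{Step 2. The big set.} Let $L_k\subset Y$ be the lattice with spacing $\lceil1/(u_{k,i}\vee\tau_k)\rceil^{-1}$ in each coordinate of $\T^{\gamma_i}$. It has $\asymp1/h_k$ points. Put
$$H_k=\bigcup_{y\in L_k}\Delta\big(\{y\}\times Z,\ \bu_k\vee r_k\big),$$
and let $\mu_k$ be normalized Lebesgue measure on $H_k$. This is a product measure.

On the circle, consider arcs of radius $p$ with equally spaced centres, the spacing being $\asymp q$ with $q\ge p$. Normalized Lebesgue measure on their union gives mass $\ll r(q\vee r)/(p\vee r)$ to any arc of radius $r$. Therefore, for $r\le1$,
$$\mu_k(B(x,r))\ll r^\delta\,\frac{V(\bu_k,\tau_k\vee r)}{V(\bu_k,r_k\vee r)}.$$
If $r\ge\tau_k$, the right side is $r^\delta\le g(r)$. If $r<\tau_k$, it is
$$\frac{r^\delta h_k}{V(\bu_k,r_k\vee r)}\le r^\delta\hat g(r_k\vee r)\le g(r).$$
The spacings tend to $0$, so $\mu_k(B)\to m(B)$ for every ball $B$. Thus each $\bigcup_{k\ge N}H_k$ is $g$-full. By Lemma \ref{l:intersection}, so is $\limsup H_k$.

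\emph{Step 3. The resonant sets.} For each $y\in L_k$, cover $\Delta(\{y\}\times Z,\bu_k\vee r_k)$ by finitely many sets $\Delta(\{y'\}\times Z,\bu_k)$ with $y'$ within distance $r_k$ of $y$. This is possible: in the directions where $u_{k,i}>r_k$, take $y_i'=y_i$. Attach the sets $\{y'\}\times Z$ to the $k$th pair. Then $W(\bu)\supset\limsup H_k$.

The shrunk sets coming from $y$ lie in $\Delta(\{y\}\times Z,2(\bv_k\vee r_k))$. So all shrunk sets attached to the $k$th pair can be covered by balls of radius $r_k$ at $f$-cost
$$\ll h_k^{-1}\Lambda_f(\bv_k,r_k)\le2^{-k}.$$
Hence $\HH^f(W(\bv))=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sharp}]
Use the pairs $(\rho^{\ba},\rho^{\bb})$ with $\rho=2^{-k}$. Let $A$ attain the minimum in \eqref{e:number}. At $r=\rho^A$, the ratio in Lemma \ref{l:number}(ii) is $f(r)/r^s$, which tends to $0$. So Theorem \ref{t:converse} applies.

If $s<\delta$, the second assertion follows from Theorem \ref{t:power} and the choice $f(r)=r^s/\log(C/r)$ with $C$ large. If $s=\delta$, any system with $W_{\ba}=X$ will do.
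\end{proof}

\subsection{Measure in place of content}

\begin{proof}[Proof of Proposition \ref{p:example}]
Let $I_j$ be the closed arc of length $2^{-j}$ centred at the $j$th rational point of $\T$. Every interval contains some $I_j$. Put $G_n=\bigcup_pB(p2^{-n},n^{-2}2^{-n})$, so that $m(G_n)\le2n^{-2}$. Choose $n_j\ge j$ so large that the compact set
$$K_j=I_j\setminus\bigcup_{n\ge n_j}G_n$$
has positive measure. For each $j$ and each $n\ge n_j$, take the points $p2^{-n}$ at distance less than $2^{-n}$ from $K_j$, each with $\rho=2^{-n}$. Then $W_1$ contains every $K_j$.

Let $b>1$ and $x\in W_b$. Suppose that $x$ lies in infinitely many shrunk intervals belonging to one $j$. Then $x\in K_j$, since $K_j$ is closed, and also $x\in G_n$ for some $n\ge n_j$. This is impossible. So $x\in5I_j$ for infinitely many $j$, and $\limsup5I_j$ has dimension $0$.
\end{proof}

\section{Proof: unordered rectangles}

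\subsection{The lower bound}

We prove Theorem \ref{t:unordered}(i). It suffices to establish \eqref{e:goal} with $f_1$ in place of $f$. Let $\PP$ be as in Subsection \ref{s:boxes}. Remove every box $P$ for which another $P'\in\PP$ satisfies $P\subset P'$ and $\bk(P')\le\bk(P)$. This does not change the union.

Apply Lemma \ref{l:frostman} to the family of all cubes contained in a member of $\PP$. We get $\phi\ge0$, vanishing outside finitely many boxes of $\PP$, with $\E_k\phi\le\theta_k$ for all $k$ and $\int\phi\,dm\gg m(B)$. Split the union of these boxes into disjoint Borel sets $P^\circ\subset P$, and put
$$p_P=\int_{P^\circ}\phi\,dm,\qquad\nu=\sum_Pp_P\,\nu_P .$$
Then $\nu(B\cap\Omega_N)\gg m(B)$.

Let $Q$ be a cube of generation $k$. Group the boxes $P$ which meet $Q$ according to $H=P^{(k)}$, and note that $k_H=k\wedge k_P$. In one group,
$$\sum_Pp_P\le\int_H\phi\,dm\le\theta_{k_H}m(H).$$
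By Lemma \ref{l:shrinking}, each group contributes $\ll f(\lambda^k)$ to $\nu(Q)$.

It remains to count the groups. The box $H$ contains $Q$, so it is determined by $\bk(H)\in\{0,\dots,k\}^d$. This vector equals $k_H$ on some good set $I$. There are $\ll(k+1)^\ell$ ways to choose $I$ and the entries outside $I$.

For each such choice, at most one $H$ has $k_H=k$. Also at most one has $k_H<k$. Indeed, in that case $H=P\in\PP$, and of two such boxes one would have been removed. Therefore
$$\nu(Q)\ll(k+1)^\ell f(\lambda^k)\ll f_1(\lambda^k),$$
and we conclude as in Subsection \ref{s:mass}.\qed

\subsection{Sharpness of the logarithm}

We prove Theorem \ref{t:unordered}(ii). The example adapts Bohr's staircase from the theory of differentiation of integrals \cite{Gu}. Put $\beta=\sigma-\ell\in(0,1]$, and fix $\epsilon>0$ such that
$$(1-\epsilon)\sigma\ge(1+\epsilon\ell/\beta)s,\qquad(1-\epsilon)d>\sigma .$$

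\emph{Step 1. The sidelengths.} Let $\tau$ be small, $\rho=\tau^{\sigma/s}$ and $\bv=(\rho,\dots,\rho)$. Consider all vectors
$$\bu=(u_1,\dots,u_\ell,w,\dots,w),\qquad u_1\cdots u_\ell\, w^\beta=\rho^s,$$
where $u_1,\dots,u_\ell$ are powers of $2$ in $[\tau,\tau^{1-\epsilon}]$. Their number is $T\asymp\log^\ell(1/\rho)$. We have $\tau^{1+\epsilon\ell/\beta}\le w\le\tau$. Hence $\rho\le w$ and $\tau^{(1-\epsilon)\sigma}\le w^s$.

Condition \eqref{e:C} holds with $c=1$. Indeed $\Lambda_f(\bv,r)\ge(\rho\vee r)^s$. For $r\le w$ we use $\Lambda_g(\bu,w)=\rho^s$. For $r>w$ we use $\Lambda_g(\bu,r)\le(\tau^{1-\epsilon}\vee r)^\sigma\le r^s$.

\emph{Step 2. One staircase.} The big rectangle with centre $0$ and sidelengths $\bu$ contains the corner $\prod_{i\le\ell}(u_i/2,u_i)\times(0,w)^{d-\ell}$. Let $\omega$ be the measure with density $w^{\sigma-d}$ on each of these $T$ corners. Its total mass is $2^{-\ell}T\rho^s$. The corners have disjoint projections to the first $\ell$ coordinates, and $w^{\sigma-d}(w\wedge2r)^{d-\ell}\le(2r)^\beta$. Hence
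$$\omega(B(x,r))\le(2r)^{\ell+\beta}=(2r)^\sigma .$$

\emph{Step 3. Periodic copies.} Let $M=\lceil(T\rho^s)^{-1/d}\rceil$. Centre all $T$ rectangles at each point of $M^{-1}\Z^d/\Z^d$, and let $\mu$ be the sum of the corresponding translates of $\omega$. For small $\tau$ we have $\tau^{1-\epsilon}<1/M$. So each cell of the lattice contains one translate, of mass $\asymp M^{-d}$.

It follows that $\mu(B(x,r))\ll r^\sigma$ for all balls, and that $\mu(B)\gg m(B)$ when $r_B\ge2/M$. So the union of the big rectangles has $\sigma$-dimensional content $\gg m(B)$ in every such ball. The shrunk rectangles are $M^d$ balls of radius $\rho$, of $f_1$-cost
$$M^df_1(\rho)\ll\frac{f_1(\rho)}{\rho^s\log^\ell(1/\rho)}.$$
Carry this out along a sequence $\tau\to0$ for which these costs have a finite sum. Then $\HH^{f_1}(W(\bv))=0$, and $W(\bu)$ is $\sigma$-full by Lemma \ref{l:intersection}.\qed

\section{Application 1: Translation invariant systems}

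From now on $X=\T^d$ and the resonant sets are points $x_n$, so that $\gamma_i=1$ and $\delta_0=0$.

\begin{dfn}[Invariant system]
The system $(x_n,\rho_n)_{n\ge1}$ is called invariant if there is a dense subgroup $\Gamma\subset\T^d$ with the following property. For each $\xi\in\Gamma$ there is a map $n\mapsto n'$, defined for large $n$, such that
$$x_{n'}=x_n+\xi,\qquad\lim_{n\to\infty}\frac{\log\rho_{n'}}{\log\rho_n}=1.$$
It is called strongly invariant if moreover $\rho_{n'}/\rho_n\to1$.
\end{dfn}

The rational points form an invariant system if $1/\rho$ is the maximum, the product or the least common multiple of the denominators. If $\Theta$ is a real matrix whose orbit $\{\Theta\mathbf q:\mathbf q\in\Z^e\}$ is dense in $\T^d$, then this orbit, with $\rho=1/|\mathbf q|$, is strongly invariant. In both cases we omit the finitely many terms for which $\rho\notin(0,1)$.

The second example is twisted approximation. For balls, Kim \& Neckrasov \cite{KN} obtain the dimension from a full measure statement, for a class of matrices containing the nonsingular ones. The results below need only the density of the orbit.

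\subsection{Transference from dimension to dimension}

Let
$$\mathcal C=\{\ba\in\mathbb R^d:0<a_1\le\dots\le a_d\}.$$

\begin{theorem}\label{t:invariant}
For an invariant system put $D(\ba)=\hdim W_{\ba}$. If $\ba\in\mathcal C$ and $\bb\ge\ba$, then
\begin{equation}\label{e:spectrum}
D(\ba)\ge D(\bb)\ge s\big(D(\ba);\ba,\bb\big).
\end{equation}
If the system is strongly invariant, $\sigma>0$ and $\HH^\sigma(W_{\ba})>0$, then $W_{\bb}$ is $s(\sigma;\ba,\bb)$-full.
\end{theorem}

\begin{proof}
The first inequality is trivial, and so is the second if $D(\ba)=0$. Let $0<\sigma<D(\ba)$ and $0<\epsilon<1$. By invariance, $W_{\ba}+\Gamma\subset W_{(1-\epsilon)\ba}$. The latter set is therefore $\sigma$-full, by Lemma \ref{l:translation}. Theorem \ref{t:power} gives $D(\bb)\ge s(\sigma;(1-\epsilon)\ba,\bb)$. Let $\epsilon\to0$ and $\sigma\to D(\ba)$.

In the strongly invariant case, $W_{\ba}+\Gamma\subset W(\bu)$ with $\bu_n=2\rho_n^{\ba}$ for large $n$. The factor $2$ changes only the constant in \eqref{e:C}. So Lemma \ref{l:translation}, Lemma \ref{l:number} and Theorem \ref{t:general} give the last assertion.
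\end{proof}

Let $\eta\ge1$ and $\bb=\eta\ba$. The $i$th term of $\Sigma(A)$ is then at least
$$\frac{\sigma_i}\eta\big(A\wedge b_i+(A-b_i)_+\big)=\frac{\sigma_iA}\eta .$$
So every function satisfying \eqref{e:spectrum} also satisfies
\begin{equation}\label{e:dilation}
D(\eta\ba)\ge D(\ba)/\eta,\qquad\eta\ge1.
\end{equation}
Together with monotonicity, this shows that such a function is continuous.

\subsection{All possible dimensions}

On $\mathcal C$ there is no relation between the dimensions other than those implied by \eqref{e:spectrum}.

\begin{theorem}\label{t:spectrum}
A function $D:\mathcal C\to[0,d]$ has the form $D(\ba)=\hdim W_{\ba}$ for some invariant system if and only if it satisfies \eqref{e:spectrum} for all $\ba\le\bb$ in $\mathcal C$.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{t:invariant}. Conversely, assume \eqref{e:spectrum}. For any $\ba,\bb\in\mathcal C$ we have $\ba\wedge\bb\in\mathcal C$ and $D(\ba\wedge\bb)\ge D(\ba)$. Since $s$ is non-decreasing in $\sigma$,
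\begin{equation}\label{e:any}
D(\bb)\ge s\big(D(\ba);\ba\wedge\bb,\bb\big).
\end{equation}

For $0\le\beta\le1$, fix a compact Ahlfors regular set $K_\beta\subset\T$ of dimension $\beta$: a point, a self-similar Cantor set, or $\T$. List the rational points of $\mathcal C$ so that each occurs infinitely often.

Let $\ba$ be the $k$th term of the list, and let $\sigma_i$ be the parts \eqref{e:parts} of $D(\ba)$. For a small $\varrho_k$, let $S_i$ be a maximal $\varrho_k^{a_i}$-separated subset of $K_{\sigma_i}$. The $k$th stage of the system consists of the points of
$$S_1\times\dots\times S_d+2^{-k}\Z^d/\Z^d,$$
each with $\rho=\varrho_k$. The system is strongly invariant under the dyadic rational points. For each rational $\ba\in\mathcal C$, the set $W_{\ba}$ contains $\prod_iK_{\sigma_i}$. Hence $\hdim W_{\ba}\ge D(\ba)$.

For the upper bound, let $\bb\in\mathcal C$ and $A>0$. At the $k$th stage, $S_i$ is covered by $\ll\varrho_k^{-\sigma_i(A\wedge a_i\wedge b_i)}$ arcs of radius $\varrho_k^{A\wedge b_i}$. So the rectangles of this stage with sidelengths $\varrho_k^{\bb}$ are covered by at most
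$$C_k\prod_{i=1}^d\varrho_k^{-\sigma_i(A\wedge a_i\wedge b_i)-(A-b_i)_+}$$
balls of radius $\varrho_k^A$. Here $C_k\ge1$ does not depend on $\varrho_k$, $\bb$ or $A$. By \eqref{e:any}, this number is at most $C_k\varrho_k^{-AD(\bb)}$ for some $A\in\{b_1,\dots,b_d\}$.

Choose $\varrho_k$ so that $C_k\varrho_k^{1/k}\le2^{-k}$. For any $\epsilon>0$ and large $k$, the cost of the cover in dimension $D(\bb)+\epsilon$ is then at most $C_k\varrho_k^{\epsilon b_1}\le2^{-k}$. Hence $\hdim W_{\bb}\le D(\bb)$.

So $D(\ba)$ and $\hdim W_{\ba}$ agree at the rational points of $\mathcal C$. Both are continuous, so they agree everywhere on $\mathcal C$.
\end{proof}

For $d=1$, the possible dimensions are therefore exactly the non-increasing functions $D:(0,\infty)\to[0,1]$ for which $aD(a)$ is non-decreasing. For $d\ge2$, Theorem \ref{t:spectrum} treats one ordering of the exponents at a time. We do not describe the joint behaviour under different orderings.

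\section{Application 2: Multiplicative approximation}

For $t>0$ let
$$M(t)=\Big\{x\in\T^d:\prod_{i=1}^d\|x_i-x_{n,i}\|<\rho_n^t\ \text{for infinitely many}\ n\Big\},$$
where $\|\cdot\|$ is the distance to the nearest integer. Wang \& Wu \cite[Section 1.3]{WW} note that the dimension of a multiplicative set is determined by those of the rectangular sets, provided that these vary continuously with the exponents. Inequality \eqref{e:dilation} supplies this for every invariant system, even when the dimensions are not known. Below we allow $a_i=0$, which imposes no condition on $x_i$.

\begin{theorem}
For every invariant system and every $t>0$,
$$\hdim M(t)=\sup\big\{\hdim W_{\ba}:\ a_i\ge0,\ a_1+\dots+a_d=t\big\}.$$
\end{theorem}

\begin{proof}
Each $W_{\ba}$ on the right lies in $M(t)$. This gives one inequality.

We next check that \eqref{e:dilation} holds for all non-zero $\ba\ge0$. If all entries are positive, permute the coordinates. If $e$ entries vanish, then $W_{\ba}=\T^e\times W'$, where $W'$ comes from the projected system, which is again invariant. The accumulation points of an invariant system form a non-empty closed $\Gamma$-invariant set, so they fill the torus. Hence $W'$ is non-empty by Baire's theorem, and $\hdim W_{\ba}=e+\hdim W'$. Now apply \eqref{e:dilation} to $W'$.

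Let $N>d$. If $\prod_i\|x_i-x_{n,i}\|<\rho_n^t$, then there are integers $j_i\ge0$ with sum $N-d$ such that $\|x_i-x_{n,i}\|<\rho_n^{j_it/N}$ for all $i$. So $M(t)$ is covered by the finitely many sets $W_{\mathbf jt/N}$. With $\eta=N/(N-d)$, the entries of $\eta\,\mathbf jt/N$ add up to $t$, and
$$\hdim W_{\mathbf jt/N}\le\eta\,\hdim W_{\eta\mathbf jt/N}.$$
Let $N\to\infty$.
\end{proof}

\end{document}
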